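# Rigidity of billiards in symmetric phase space

Claude

*Autonomous unpublished manuscript*

**Abstract**

The inverse problem for the billiard involution is solved for convex tables with unknown boundary parametrization. In dimension three and higher, the involution on short chords determines a smooth, positively curved table up to similarity. In the plane, the involution determines every convex table with $C^1$ boundary; for smooth, positively curved tables this uses the recent near-boundary Birkhoff theorem. With corners uniqueness fails. The Lazutkin expansion of a planar billiard is shown to determine the table at order five, but not at order four. Among smooth, positively curved tables, only the ball has a factorized invariant density.

## 1. Introduction

A billiard turns the shape of a domain into a dynamical system [1]. It is natural to ask how much of the shape the system remembers. Naydenov and Yanovsky [2] label a ray by its two endpoints, so that the dynamics is given by one involution. They assert that the boundary can be recovered from this involution, using equations derived in [3], and that the involution can be recovered from a factorized invariant density. No uniqueness proof is given in [2]. The difficulty is that the boundary coordinate is arbitrary: the involution carries neither lengths nor angles.

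The question is a case of Guillemin's problem, which asks whether tables with conjugate billiard maps are similar. A solution was announced in [4], but later papers [5, 6] treat the problem as open. The answer is positive when one table is a disc, by Bialy's theorem [7]. Fierobe [6] showed that a smooth conjugacy respects the Lazutkin parameter on the boundary. An earlier version of [6] claimed that the fourth-order expansion in Lazutkin coordinates determines the table. That proof was incorrect. Czudek, De Simoi, Gad and Poon [8] proved the claim for the disc and posed the general case as a question. For polygons, symbolic dynamics determines the table, with right-angled exceptions [9].

Below we settle Guillemin's problem for conjugacies induced by a homeomorphism of the boundary. We also show that the fourth-order claim is false and that order five suffices. In the plane we use the known principle that two invariant area forms give a first integral [5, 10].

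## 2. Symmetric Coordinates and Results

A *table* is a convex body $\Omega\subset\mathbb R^N$ with $C^1$ boundary $S$. It is *regular* if $S$ is $C^\infty$ with positive definite second fundamental form. A *chord* is a pair $(z_1,z_2)\in S\times S$ whose segment meets the interior. The next reflection point is $z_3=f(z_1,z_2)$, and the billiard map is $B(z_1,z_2)=(z_2,z_3)$. The map $f$ is an involution in its first argument. Objects belonging to a second table carry a tilde.

An *equivalence* is a homeomorphism $h:S\to\tilde S$ that preserves chords in both directions and satisfies
$$h(f(z_1,z_2))=\tilde f(h(z_1),h(z_2)).\tag{1}$$
For regular tables, $h$ is a *grazing equivalence* if (1) holds for all sufficiently short chords.

**Theorem 1.** *For $N\ge3$, every grazing equivalence of regular tables is the restriction of a similarity.*

**Theorem 2.** *Let $N=2$.*

*(a) Every grazing equivalence of regular tables is the restriction of a similarity.*

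*(b) Every equivalence of tables with $C^1$ boundary is the restriction of a similarity.*

Scale a regular planar table so that $\oint\kappa^{2/3}ds=1$, where $\kappa$ is the curvature. Let $\theta$ be the angle between the ray and the boundary. In the Lazutkin coordinates [11], $x=\int\kappa^{2/3}ds$ and $y=4\kappa^{-1/3}\sin(\theta/2)$, the billiard map is
$$x^+=x+y+\alpha_3(x)y^3+\alpha_4(x)y^4+\alpha_5(x)y^5+O(y^6),\qquad y^+=y+\beta_4(x)y^4+O(y^5).\tag{2}$$

**Theorem 3.** *(a) Regular planar tables with the same $\alpha_3$ and $\alpha_5$ are similar.*

*(b) There are non-similar regular planar tables with the same $\alpha_3,\alpha_4,\beta_4$.*

**Theorem 4.** *A regular table in $\mathbb R^N$, $N\ge 2$, has an invariant measure $\omega(z_1)\omega(z_2)\,dz_1dz_2$, with $\omega$ positive and continuous, if and only if it is a ball.*

Besides textbook differential geometry, we use four results.

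- **(R1)** (Maschke–Pick–Berwald, see [12].) A connected hypersurface of dimension at least two, with nondegenerate second fundamental form $b$, lies on a quadric if the cubic form $\nabla b$ is divisible by $b$.
- **(R2)** (Mather [13].) If a convex $C^2$ curve has a point of zero curvature, then for every $\varepsilon>0$ some billiard orbit visits both $\{\theta<\varepsilon\}$ and $\{\theta>\pi-\varepsilon\}$.
- **(R3)** (Bialy [7].) A regular planar table whose whole phase space is foliated by invariant essential curves is a disc.
- **(R4)** (OpenAI [14].) A regular planar table is an ellipse if an invariant annulus containing all sufficiently small $\theta>0$ is continuously foliated by invariant essential curves.

Result (R4) comes from 2026 preprints. It is used once, in Theorem 2(a), and it enters Theorem 2(b) only when both tables are regular. Theorems 1, 3 and 4 do not depend on it.

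Let $\theta_i$ be the angle between the ray and the tangent plane at $z_i$, and put $L_{ij}=|z_i-z_j|$. Reflection at $z_2$ preserves solid angle, so for fixed $z_2$
$$L_{12}^{1-N}\sin\theta_1\,dz_1=L_{23}^{1-N}\sin\theta_3\,dz_3.\tag{3}$$
This gives the invariance of the Birkhoff measure $L_{12}^{1-N}\sin\theta_1\sin\theta_2\,dz_1dz_2$.

## 3. Billiard Geometry: the Involution near the Diagonal

Let the table be regular. Denote its fundamental forms by $g$ and $b$, and its shape operator by $A$. The tensor $C=\nabla b$ is symmetric by the Codazzi equation. Write $b(v)=b(v,v)$ and $C(v)=C(v,v,v)$.

Take a geodesic $\gamma(t)=\exp_y(te)$ with $|e|=1$, and put $\kappa=b(e)$, $\kappa_s=C(e)$. With $\nu$ the inner normal, $\gamma''=\kappa\nu$ and $\gamma'''=\kappa_s\nu-\kappa Ae$. The tangential part of $\gamma''''$ is $-2\kappa_sAe-\kappa(\nabla_eA)e$. Hence the chord from $y$ to $\gamma(t)$ has, at $y$, the angle and tangential direction
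$$\frac{\kappa t}2+\frac{\kappa_st^2}6+O(t^3),\qquad e-\Big[\frac{t^2}6\kappa Ae+\frac{t^3}{24}\big(2\kappa_sAe+\kappa(\nabla_eA)e\big)\Big]^\perp+O(t^4).\tag{4}$$
Here $\perp$ denotes the component orthogonal to $e$.

Let $x=\exp_y(-te)$ and $z=f(x,y)=\exp_y(t^*e^*)$. The chords from $y$ to $x$ and to $z$ have equal angles and opposite tangential directions. By the implicit function theorem, $t^*$ and $e^*$ are smooth in $(y,t,e)$ up to $t=0$. From (4),
$$t^*=t-\frac{2\kappa_s}{3\kappa}t^2+O(t^3),\qquad e^*=e+\frac{t^3}{12}Z(e)^\perp+O(t^4),\tag{5}$$
where
$$Z(v)=b(v)(\nabla_vA)v-\tfrac23C(v)Av.$$
In particular, in a chart, $f(x,y)=2y-x+O(|x-y|^2)$ and $\partial_2f=2\,\mathrm{Id}+O(|x-y|)$.

The next lemma is analogous to the smoothness of continuous homomorphisms of smooth loops [15].

**Lemma 1.** *A grazing equivalence is a $C^\infty$ diffeomorphism.*

*Proof.* Fix a small $\varepsilon>0$. For $0<|y-x|<\varepsilon$, put $y_0=y$ and $y_{j+1}=f(x,y_j)$. Stop at the first $n$ with $|y_n-x|\ge\varepsilon$. Then
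$$|y_{j+1}-x|=2|y_j-x|\,(1+O(|y_j-x|)),$$
and by (1) the same holds for the images under $h$. The distances grow geometrically, so the products of the error factors are bounded above and below. Thus
$$|y_n-x|\asymp2^n|y-x|,\qquad |h(y_n)-h(x)|\asymp2^n|h(y)-h(x)|.$$
By compactness both left sides lie between positive constants. So $h$ is bi-Lipschitz, and hence differentiable almost everywhere.

Given $z$, the points $x=f(z,y)$ with $y\neq z$ near $z$ fill an open set. Choose $y$ so that $h$ is differentiable at $x$. Differentiating (1) in the first argument gives
$$Dh(z)=\partial_1\tilde f(h(x),h(y))\;Dh(x)\;\partial_1f(x,y)^{-1}.\tag{6}$$
Keep $x$ fixed and vary $z$. Then $y$ depends smoothly on $z$, so (6) shows that $Dh$ exists and is as smooth as $h$. The same argument applies to $h^{-1}$. ∎

**Lemma 2.** *Let two tables, not necessarily regular, lie in the same space. Suppose that (1) holds near a chord $(z_1,z_2)$, and that $h$ is the identity near $z_1$ and near $z_2$. Then $h$ is the identity near $z_3=f(z_1,z_2)$.*

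*Proof.* For $z$ near $z_3$ and $y$ near $z_2$, the point $x=f(z,y)$ is near $z_1$. Both tables have the same tangent plane at $y$. Hence $h(z)=\tilde f(x,y)$ lies on the line through $y$ and $z$. Varying $y$ gives $h(z)=z$. ∎

Now identify two regular boundaries by a grazing equivalence. Let $\Gamma$ be the Christoffel symbols in a chart, and put $v=te$. By (5),
$$x+z-2y=-\Gamma(v,v)-\frac{2C(v)}{3b(v)}v+O(|v|^3).$$
The left side is the same for both tables, so
$$\tilde\Gamma(v,v)-\Gamma(v,v)=\frac23\Big(\frac{C(v)}{b(v)}-\frac{\tilde C(v)}{\tilde b(v)}\Big)v.\tag{7}$$
The left side of (7) is a polynomial. Therefore the bracket is a linear form, and $g$, $\tilde g$ have the same unparametrized geodesics. The lines spanned by $e$ and by $e^*$ are then the same for both tables, and (5) gives
$$Z(v)\wedge v=\tilde Z(v)\wedge v.\tag{8}$$

## 4. Billiard Geometry: Tables in Space

Let us prove Theorem 1. Since $N-1\ge2$, the definite form $b(v)$ is irreducible over $\mathbb R$. It divides no nonzero polynomial that is harmonic with respect to $b$. Decompose
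$$C(v)=H(v)+3\alpha(v)b(v),$$
where $H$ is a harmonic cubic and $\alpha$ is linear. Then
$$Z(v)=g^{-1}\big[b(v)H(v,v,\cdot)-\tfrac23H(v)\,b(v,\cdot)+b(v)^2\alpha\big].\tag{9}$$

**The second forms are proportional.** Suppose they are not proportional on some open set. By (7), $H\tilde b-\tilde Hb$ is divisible by $b\tilde b$, so $H=\tilde H=0$. Now (8) reads
$$b(v)^2\,g^{-1}\alpha\wedge v=\tilde b(v)^2\,\tilde g^{-1}\tilde\alpha\wedge v.$$
The forms $b$ and $\tilde b$ are coprime, so $\alpha=\tilde\alpha=0$. Thus $C=\tilde C=0$. By (7) the two connections coincide, and both $b$ and $\tilde b$ are parallel.

In an orthonormal principal basis, the Gauss equation gives $R(e_i,e_j)e_j=k_ik_je_i$ for $i\ne j$, with $k_ik_j>0$. For a parallel symmetric form $\beta$, the Ricci identity then gives $\beta_{ij}=0$ and $\beta_{ii}=\beta_{jj}$. So $b$ and $\tilde b$ are both multiples of $g$, a contradiction.

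Hence $\tilde b=\lambda b$ everywhere, with $\lambda>0$. By (7), $\tilde H=\lambda H$.

**The case $H\not\equiv0$.** Work at a point where $H\ne0$, and identify vectors with covectors using $b$. The operator $M=\lambda^2\tilde g^{-1}-g^{-1}$ is symmetric. By (8) and (9), for some vector $w$,
$$\Big(M\big[\tfrac13b(v)\operatorname{grad}H(v)-\tfrac23H(v)v\big]+b(v)^2w\Big)\wedge v=0.$$
So $b(v)$ divides each component of $Mv\wedge v$. In an eigenbasis these components are $(\mu_i-\mu_j)v_iv_j$. Hence $M=\mu\,\mathrm{Id}$, and
$$\tfrac\mu3\operatorname{grad}H(v)\wedge v=-b(v)\,w\wedge v.$$
The components on the left are harmonic and divisible by $b$, so they vanish. If $\mu\ne0$, then $H$ is rotation invariant, which is impossible for a nonzero odd polynomial. Thus $\tilde g=\lambda^2g$ wherever $H\neq0$.

For such a conformal change,
$$\tilde\Gamma(v,v)-\Gamma(v,v)=2\,d\log\lambda(v)\,v-g(v,v)\operatorname{grad}_g\log\lambda.$$
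By (7) this is parallel to $v$ for every $v$, so $d\lambda=0$. Bonnet's theorem shows that $h$ is a similarity on some open set. After normalization it is the identity there.

Let $U$ be the interior of the fixed set of $h$, and suppose $U\ne S$. Take a small open geodesic ball in $U$ that touches $\partial U$ at a point $z_3$. Take $z_2$ on the radius to $z_3$, close to $z_3$. By (5), $z_1=f(z_3,z_2)$ also lies in the ball. Lemma 2 gives $z_3\in U$, a contradiction.

**The case $H\equiv0$.** By (R1) both tables are ellipsoids. The second form of an ellipsoid is conformal to the round metric carried over by an affine map. So $h$ is a conformal diffeomorphism between round spheres of dimension at least two. It is therefore the restriction of a projective map $G$ with $G(\Omega)=\tilde\Omega$.

Reflection acts on the lines through a boundary point as a projective involution. The map $G$ conjugates the two involutions on an open set of lines, hence on all lines. Their isolated fixed points are the normals. So $G$ preserves normals, hence double normals, and hence maps centre to centre.

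The polar hyperplane of the centre lies at infinity, so we may take $G$ linear. If $n$ is normal at $z$, then both $Gn$ and $G^{-T}n$ are normal at $Gz$. Thus $G^TG$ is scalar, and $G$ is a similarity. ∎

## 5. Billiard Dynamics: Regular Planar Tables

Consider a smooth arc with $\kappa>0$. Put $du=\kappa^{2/3}ds$ and $m=\kappa^{1/3}$. Then $ds=m^{-2}du$, and the tangent angle $\tau$ satisfies $d\tau=m\,du$. A dot denotes $d/du$.

Let $\Delta(u,t)$ be the arc length minus the chord length between the points $u-t$ and $u+t$. It extends to a smooth odd function of $t$:
$$\Delta=\tfrac13t^3+\tfrac25p(u)t^5+q(u)t^7+O(t^9).$$
Let $\theta_\pm$ be the angles of this chord at $u\pm t$. Differentiation at the endpoints gives $\Delta_t\pm\Delta_u=2m(u\pm t)^{-2}(1-\cos\theta_\pm)$. Equivalently,
$$2\sin\frac{\theta_\pm}2=m(u\pm t)P_\pm,\qquad P_\pm=t\big(1+pt^2\pm\tfrac15\dot p\,t^3+rt^4+O(t^5)\big),\tag{10}$$
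with $r=\frac72q-\frac12p^2$.

Substitute (10) into $\theta_++\theta_-=\int_{u-t}^{u+t}m\,du$, using $2\arcsin(X/2)=X+X^3/24+3X^5/640+\dots$. The terms in $t^3$ give
$$\ddot m+3pm+\tfrac18m^3=0,\tag{11}$$
an equation that also appears, in other notation, in [8]. The terms in $t^5$ give
$$\tfrac1{30}m^{(4)}+\tfrac12p\ddot m+\tfrac15\dot p\dot m+rm+\tfrac1{48}(m^3)^{\cdot\cdot}+\tfrac18pm^3+\tfrac3{640}m^5=0.$$
Eliminating $m^{(4)}$ and $\ddot m$ by (11), we obtain
$$4\dot m^2-3pm^2-\tfrac1{16}m^4=4\ddot p+48p^2-40r.\tag{12}$$

Take two arcs with a common parameter $u$, and put
$$\xi=\tilde m-m,\qquad\eta=\tilde m+m,\qquad\chi=\tilde m/m.$$
By (11), the equality $\tilde p=p$ is equivalent to
$$\chi_{ss}=-\tfrac18\kappa^2\chi(\chi^2-1).\tag{13}$$

**Lemma 3.** *If $\tilde p=p$ and $\tilde q=q$, then $(\xi^4\dot\eta)^{\cdot}=-\eta\,\xi^6/16$. In particular, for closed curves $\tilde m=m$.*

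*Proof.* Put $U=3p+(m^2+\tilde m^2)/16$. Adding the two equations (11) gives $\ddot\eta=-(U+\xi^2/16)\eta$. Subtracting the two equations (12) gives $4\dot\xi\dot\eta=U\xi\eta$. Hence
$$(\xi^4\dot\eta)^\cdot=\xi^3(4\dot\xi\dot\eta+\xi\ddot\eta)=-\eta\,\xi^6/16.$$
For closed curves, integrate over the period and use $\eta>0$. ∎

**Proof of Theorem 3(a).** In (2) we have $x=u-t$, $x^+=u+t$, $y=2P_-$ and $y^+=2P_+$. With coefficients evaluated at $x$,
$$y/2=t+pt^3+\tfrac45\dot p\,t^4+(r+\tfrac3{10}\ddot p)t^5+O(t^6).$$
Inverting this series gives
$$\alpha_3=-\frac p4,\qquad\alpha_4=-2\beta_4=-\frac{\dot p}{10},\qquad\alpha_5=\frac1{16}\Big(3p^2-r-\frac3{10}\ddot p\Big).$$
So $\alpha_3$ and $\alpha_5$ determine $p$ and $q$. By Lemma 3 they determine $m$, and hence the curvature as a function of arc length. ∎

**Proof of Theorem 3(b).** It suffices to find non-similar tables that satisfy (13). In the variable $\tau$, this equation is
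$$(\log\kappa)_\tau=-\frac{\chi_{\tau\tau}+\chi(\chi^2-1)/8}{\chi_\tau}.\tag{14}$$
Choose a smooth, even, $\pi$-periodic function $\chi(\tau)$ with the following properties.

- It has $\chi(0)=3/2$, $\chi(\pi/2)=1/2$, and $\chi_\tau<0$ on $(0,\pi/2)$.
- On short intervals around $0$ and $\pi/2$, it solves $\chi_{\tau\tau}+\chi(\chi^2-1)/8=0$.
- It is nowhere real-analytic between these intervals.
- Its mean value is $1$.

These conditions are compatible, because the prescribed germs have a strict maximum at $0$ and a strict minimum at $\pi/2$.

The right side of (14) vanishes near the critical points of $\chi$. It is therefore smooth, odd and $\pi$-periodic. So (14) defines a positive $\pi$-periodic function $\kappa(\tau)$, which is the curvature of a centrally symmetric regular table.

Put $d\tilde\tau=\chi\,d\tau$ and $\tilde\kappa=\chi^3\kappa$. Since $\chi$ has mean $1$, the function $\tilde\kappa$ is $\pi$-periodic in $\tilde\tau$ and defines a second regular table. The two tables share the parameter $du=d\tau/m=d\tilde\tau/\tilde m$, and $\tilde p=p$.

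The first boundary contains circular arcs. The second contains none. Indeed, on the short intervals $\tilde\kappa$ is a constant multiple of $\chi^3$. Between them, constancy of $\chi^3\kappa$ on an interval would turn (14) into an analytic differential equation for $\chi$, making $\chi$ analytic there. So the tables are not similar. ∎

**The first integral.** Let $h$ be a smooth grazing equivalence of positively curved arcs. We may assume that it preserves orientation. For $N=2$, equation (7) says that $\tilde\kappa^{2/3}h'/\kappa^{2/3}$ is constant, as in [6]. Rescale the second table so that this constant is $1$. Then $u$ is a common parameter.

Let $I$ be the ratio of the two Birkhoff measures. Both measures are invariant, so $I\circ B=I$. With respect to $du_1du_2$, the first measure has density
$$\tfrac14(\Delta_{tt}-\Delta_{uu})=\tfrac t2\big(1+4pt^2+(21q-\tfrac15\ddot p)t^4+O(t^6)\big).$$
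Thus $I=1+I_1(u)t^2+I_2(u)t^4+O(t^6)$ is smooth and even in $t$, and $I_1=4(\tilde p-p)$.

By (10), $B(u,t)=(u+2t+O(t^4),\,t+O(t^4))$. Invariance of $I$ at order $t^3$ gives $\dot I_1=0$. If $I_1=0$, invariance at order $t^5$ gives $\dot I_2=0$. So on a connected arc, $\tilde p-p$ is constant and one of the following holds:

- **(i)** $\tilde p=p$ and $\tilde q=q$;
- **(ii)** $I-1=c\,t^{2j}(1+O(t^2))$, with a constant $c\ne0$ and $j\in\{1,2\}$.

**Proof of Theorem 2(a).** By Lemma 1, $h$ is smooth. In case (i), Lemma 3 gives $\tilde m=m$, so $h$ is a congruence after the rescaling.

In case (ii), the function $((I-1)/c)^{1/2j}=t+O(t^3)$ is smooth and invariant. Its small level sets are invariant graphs over the circle, and they foliate a collar in both phase spaces. By (R4) both tables are ellipses.

Parametrize an ellipse as $(a_1\cos\phi,a_2\sin\phi)$ and put $w=ds/d\phi$. Then $m=(a_1a_2)^{1/3}/w$ and $du=(a_1a_2)^{2/3}d\phi/w$. Differentiating,
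$$\ddot m=Km-2m^3,\qquad K=(a_1^2+a_2^2)(a_1a_2)^{-4/3}.$$
By (11), $3p=\frac{15}8m^2-K$. Since $\tilde p-p$ is constant, so is $\tilde m^2-m^2$. But $\oint m\,du=\oint\tilde m\,du=2\pi$. Hence again $\tilde m=m$. ∎

## 6. Billiard Dynamics: Nonsmooth Boundaries

Let us prove Theorem 2(b). The boundaries are now only $C^1$ and may contain segments. We use arc length and assume that $h$ preserves orientation. The phase space is the annulus of pairs $(s,\theta)$, $0<\theta<\pi$. At each $s$, the map $h$ induces an increasing homeomorphism $\Theta_s$ of the angles.

We need one observation. Maximize $|x-y|+|y-z|$ over $y\in S$, or over $y$ in a non-straight arc from $x$ to $z$. At the maximum, $S$ is tangent to a nondegenerate ellipse with foci $x$ and $z$. Hence $(x,y)$ is a chord and $f(x,y)=z$.

It follows that *it suffices to show that $h$ is a similarity on one non-straight open arc*. Normalize $h$ to be the identity there, and take the maximal open arc of fixed points containing it. If this arc had an endpoint $z$, the observation would give $x,y$ in the arc with $f(x,y)=z$. This contradicts Lemma 2.

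**The first derivative.** The monotone map $h$ has a finite derivative at some point $x$. For any $z$, choose a maximizer $y\in S$. By (3), the maps $f(\cdot,y)$ and $\tilde f(\cdot,h(y))$ are local $C^1$ diffeomorphisms. So $h$ is differentiable at $z$, and (6) holds.

Limits of maximizers are maximizers, so (6) shows that $h'$ is continuous. It also shows that $h'$ is either positive or identically zero, and the latter is impossible. Thus $h$ and every $\Theta_s$ are $C^1$ diffeomorphisms, and
$$I(s,\theta)=h'(s)\,\Theta_s'(\theta)\,\frac{\sin\Theta_s(\theta)}{\sin\theta}\tag{15}$$
is a continuous first integral on the whole annulus.

**Exceptional points.** Let $E$ be the set of $s$ with $\Theta_s=\mathrm{id}$. Suppose that it contains two points $a$ and $a'$. Then $h$ rotates all chords from $a$ by one angle, and likewise all chords from $a'$. Both angles equal the rotation of the vector $a'-a$. This also holds when $a,a'$ lie on a boundary segment, because $h$ maps segments to segments.

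Normalize $h$ to fix $a$ and $a'$. Every point that forms chords with both is then fixed, being the intersection of two fixed lines. These points include a non-straight arc, so $h$ is a similarity. From now on, assume that $E$ has at most one point.

**Smoothness outside $E$.** Suppose that both curves and $h$ are $C^k$ outside $E$, where $k\ge1$. Let $F(s,\varphi)$ be the direction of the image of the chord that leaves $s$ in direction $\varphi$. This function is $C^k$ when both endpoints avoid $E$, and $F_\varphi=\Theta_s'$.

For a fixed point $w$, let $\varphi_w(s)$ and $\tilde\varphi_w(s)$ be the directions of the chord $(w,s)$ and of its image. They are $C^k$ in $s$. The two reflection laws give
$$F\big(s,\,2\tau(s)-\varphi_w(s)\big)+\tilde\varphi_w(s)=2\tilde\tau(h(s)).\tag{16}$$
At a point $s\notin E$, the derivative $\Theta_s'$ is not constant. So we can choose two points $w$ whose reflected rays avoid $E$ and give different values of $F_\varphi$.

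Subtract the two equations (16). The result is a $C^k$ equation for $\tau(s)$ with nonzero $\tau$-derivative. Hence $\tau$ is $C^k$, and by (16) so is $\tilde\tau\circ h$. Both curves are therefore $C^{k+1}$ outside $E$.

Now fix $z\notin E$. By the observation, $y\mapsto f(z,y)$ takes every value in $S$. It is $C^1$ on the open set where $y$ and $f(z,y)$ avoid $E$. Its derivative cannot vanish identically there, since it would then take only countably many values.

Choose $y$ with nonzero derivative and put $x=f(z,y)$. By involutivity, $\partial_2f(x,y)\neq0$. Keep $x$ fixed and vary $z$ in (6). Then $y$ is a $C^k$ function of $z$, and (3) shows that $h'$ is $C^k$. By induction, both curves and $h$ are $C^\infty$ outside $E$.

**Excluding case (ii).** Since $h$ preserves segments, both curvatures are positive on some arc outside $E$. Let $J$ be a maximal such arc. If $J=S$, Theorem 2(a) applies.

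Otherwise normalize as in Section 5, so that $\chi=(h')^{-1/2}$ on $J$. This function is bounded above and below. So each end of $J$ either lies in $E$ or is a zero of $\kappa$ at a smooth point.

Let $O$ be a connected open set of short forward chords in a compact subarc of $J$, with $B(O)\cap O\ne\emptyset$. Suppose that $I(O)$ lies in an open interval $Y$. The component $W$ of $I^{-1}(Y)$ containing $O$ is invariant. We claim that $W$ contains an essential simple closed curve.

Lift $B$ to the universal cover so that it advances $s$ by less than one perimeter. A lift of $O$ meets its image, so the corresponding lifted component of $W$ is invariant. If $W$ contained no essential curve, this component would have finite measure. Poincaré recurrence would then contradict the strict increase of $s$. This proves the claim.

For every small $\varepsilon$, the claim applies to a thin strip next to the diagonal, with $Y=(1-\varepsilon,1+\varepsilon)$. In case (ii) it also applies to the strip where $\varepsilon<|I-1|<2\varepsilon$. There are two possibilities.

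- Suppose $E=\{s_0\}$. By (15), $I=h'(s_0)$ on the fibre over $s_0$, and every essential curve crosses this fibre. The first family of strips gives $h'(s_0)=1$. The second family then rules out (ii).
- Suppose $E=\emptyset$. Then $S$ is smooth and has a zero of curvature. In case (ii) we get disjoint invariant components $W_1,W_2$ containing essential curves, with $W_1$ below the curve in $W_2$, say. Take the union of the regions below all essential simple curves in $W_1$. It is invariant, contains all small angles, and stays away from $\theta=\pi$. This contradicts (R2).

**Conclusion.** Thus (i) holds on $J$. Suppose $\xi\not\equiv0$. By Lemma 3, $\xi^4\dot\eta$ is nonincreasing and nonconstant. After reversing direction if necessary, $\xi^4\dot\eta\le-\varepsilon<0$ near the right end $s_1$ of $J$. There
$$(\eta^3)_s=3m^2\eta^2\dot\eta\le-3\varepsilon(\chi-1)^{-4}.$$
So $\eta^3=\kappa(1+\chi)^3$ decreases, and
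$$\kappa(1+\chi)^3\ge3\varepsilon\int_s^{s_1}(\chi-1)^{-4}\,ds.\tag{17}$$

If $s_1$ is a smooth zero of $\kappa\geq0$, the left side of (17) is $O((s_1-s)^2)$. The right side is at least a positive multiple of $s_1-s$, a contradiction.

If $s_1\in E$, then $\chi\to1$, because $h'(s_1)=1$. Also $\kappa$ is bounded near $s_1$, because $\eta$ decreases. By (13), $\chi_{ss}$ is bounded, so $\chi-1=O(s_1-s)$. The integral in (17) then diverges, again a contradiction.

Hence $\tilde m=m$ on $J$, and $h$ is a congruence on this non-straight arc. ∎

**Corners.** The $C^1$ assumption cannot be dropped, even for strictly convex bodies. The following example is a Euclidean variant of the known projective correspondences between confocal billiards [10, 16].

For $(x,y)\in\mathbb R\times\mathbb R^{N-1}$, consider the confocal quadrics
$$Q_a:\quad \frac{x^2}{a^2}+\frac{|y|^2}{a^2-1}=1.$$
For $0<c<1<a$, let $\Lambda(a,c)$ be the convex lens in $x>0$ bounded by $Q_a$ and $Q_c$. The projective map $G(x,y)=(1/x,\,y/x)$ fixes the foci $(\pm1,0)$ and sends $Q_a$ to $Q_{1/a}$. It therefore sends $\Lambda(a,c)$ onto $\Lambda(1/c,1/a)$.

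In a meridian plane, the normal is the harmonic conjugate of the tangent with respect to the lines to the foci. So $G$ preserves normals. Reflection is the projective involution determined by the normal and the tangent plane, so (1) holds away from the corners. The elliptic faces of the two lenses have eccentricities $1/a$ and $c$. Hence the lenses are not similar when $ac\ne1$.

## 7. Billiard Kinetics: Factorized Distributions

Let us prove Theorem 4. By (3), the measure $\omega(z_1)\omega(z_2)\,dz_1dz_2$ is invariant exactly when
$$\frac{\omega(z_1)L_{12}^{N-1}}{\sin\theta_1}=\frac{\omega(z_3)L_{23}^{N-1}}{\sin\theta_3}.\tag{18}$$
In a ball, a constant $\omega$ satisfies (18).

For $N=2$, use $\int\omega\,ds$ as the boundary coordinate. Then $\partial_1f=-1$, and the limit at the diagonal gives $f=2z_2-z_1$. The invariant curves $z_2-z_1=\mathrm{const}$ foliate the phase space. By (R3) the table is a disc.

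Let $N\ge3$. Fixing $z_1$ and varying a nearby $z_3$ in (18) shows that $\omega$ is smooth. By (4), the chord from $y$ to $\exp_y(te)$ has angle $\kappa t/2+\kappa_st^2/3+O(t^3)$ at its far end. At that end,
$$\log\frac{\omega L^{N-1}}{\sin\theta}=\log\frac{2\omega(y)}\kappa+(N-2)\log t+t\Big(d\log\omega(e)-\frac{2\kappa_s}{3\kappa}\Big)+O(t^2).$$
Equate the values at $(t,-e)$ and $(t^*,e^*)$. By (5),
$$d\log\omega(v)=\frac N3\,\frac{C(v)}{b(v)}.$$
So $b$ divides $C$, and by (R1) the table is an ellipsoid.

A principal plane section with semi-axes $a_1,a_2$ contains the rectangular orbit with vertices $(\pm a_1^2,\pm a_2^2)/\sqrt{a_1^2+a_2^2}$. All its angles $\theta_i$ equal $\pi/4$. Multiplying (18) for the triples $(z_1,z_2,z_3)$ and $(z_3,z_4,z_1)$ gives $L_{12}L_{34}=L_{23}L_{41}$. The rectangle is thus a square, and $a_1=a_2$. So the ellipsoid is a ball. ∎

## 8. Summary

1. The unparametrized involution determines a regular table up to similarity in every dimension, and short chords suffice. Only the planar case uses the near-boundary Birkhoff theorem [14].

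2. In the plane, the full involution determines every convex $C^1$ table. With corners, confocal lenses give counterexamples in all dimensions.

3. The Lazutkin expansion determines a regular planar table at order five, and this order is sharp. In particular, the fourth-order statement left open in [8] is false.

4. Among regular tables, the factorized density proposed in [2] exists only for the ball. Reconstruction must in general start from the involution itself.

Non-convex tables, nonsmooth tables in dimension three and higher, and conjugacies not induced by a boundary map are not covered by these results.
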